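\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\parallel}
\newcommand{\pp}[2]{{}_{#1}(#2)}
\newcommand{\br}[3]{{}_{#1}[\,#2\mid #3\,]}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\lama}{\lambda_{\mathbf{Ax}}}
\newcommand{\efq}{\mathsf{efq}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\red}{\rightsquigarrow}

\title{Disjunctive Axioms and Strong Normalization:\\
When Concurrent $\lambda$-Calculi Terminate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aschieri, Ciabattoni and Genco associated concurrent $\lambda$-calculi with
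infinitely many disjunctive axioms, proved that one reduction strategy
terminates, and asked whether all do. We show that the answer is negative for
every axiom. We then give three local side conditions that restore strong
normalization without changing the normal forms, and prove that none of them
can be removed. A second system, whose side conditions compare only types, is
strongly normalizing with no constraint on the order of evaluation. Both systems
allow nested sessions and code mobility, and both produce analytic proofs.
\end{abstract}

\section{Introduction}

In the simply typed $\lambda$-calculus every order of evaluation leads to a
result. This property, strong normalization, matters even more for a concurrent
calculus, where the programmer does not choose the order. We study it for the
calculi obtained, through the Curry--Howard correspondence, from disjunctive
axioms such as $(A\to B)\vee(B\to A)$.

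\subsection*{Normalization for disjunctive axioms}

Avron~\cite{Avron} proposed intermediate logics as a foundation for concurrency,
and Danos and Krivine~\cite{DK} read disjunctive tautologies as synchronization
schemes. Aschieri, Ciabattoni and Genco built calculi with the subformula
property on these ideas: for G\"odel logic~\cite{LICS}, for classical
logic~\cite{CL}, and for an infinite family of axioms~\cite{ACG,TCS}. In their
calculi $\lama$, an application of an axiom is a \emph{session}: several processes
sharing a private channel. A process can send open code, and a new channel is
then created to forward its environment.

Unrestricted communication is known to loop~\cite{LICS,CL}. In~\cite{ACG} it is
controlled by \emph{activation}: a session communicates only after its channel
has been applied to a value. The main theorem there is weak normalization,
obtained from a global strategy that works in phases. Whether the rules are
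strongly normalizing is posed as an open problem in~\cite[Appendix A]{ACG}. The
closest result that we know is the strong normalization of the calculus
$\lambda_\p$ of~\cite{LPAR}. That calculus has no nested sessions, no permutations
and no forwarding of environments, which are the features needed for full
derivability and for the subformula property.

\subsection*{Three loops and two terminating systems}

We prove the following.
\begin{enumerate}
\item \emph{The rules of~\cite{ACG} are not strongly normalizing.} For every
axiom, some closed term reduces to itself (Theorem~\ref{thm:loop}).

\item \emph{Three local guards restore strong normalization}
(Theorem~\ref{thm:guarded}). A session is activated only if its processes are in
parallel form and contain no active session. It is permuted, or creates a new
channel, only if its processes are normal. All other rules are free, and
reduction may take place in any context. The normal forms do not change, so the
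normalization theorem of~\cite{ACG} follows. Already for G\"odel logic,
removing any one guard brings back an infinite reduction
(Proposition~\ref{prop:sharp}).

\item \emph{Conditions on types alone also suffice.} If activation is replaced
by a comparison of channel types, we get a strongly normalizing system in which
no rule waits for a subterm to be normal. Its normal forms have the subformula
property (Theorems~\ref{thm:ranked} and~\ref{thm:sub}).
\end{enumerate}
In the positive results, the new channel forwards \emph{all} the free variables of
a message. This is the rule of~\cite{ACG}, except when a message contains a
variable bound outside its session; there the original rule leaves that variable
in place. We do not know whether the positive results survive if such steps are
allowed as well.

\subsection*{From sessions to terms}

A session can absorb its context, communicate, and then be copied by a
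$\beta$-step. The guards are not stable under substitution, which obstructs the
usual reducibility argument. We prove instead that all terms terminate as soon
as sessions preserve termination (Theorem~\ref{thm:criterion}).

The proof interprets terms as monotone functionals in the style of
Gandy~\cite{Gandy}, de Vrijer~\cite{deVrijer}, and van de Pol and
Schwichtenberg~\cite{PS}. As in the dependency pair method~\cite{AG}, strict
decrease is required only at the root. Treating communication as
non-deterministic choice is an idea of~\cite{AZ,LPAR}. The new ingredient is a
hierarchy of bounds on what a channel can receive, and the interpretation of a
session as a supremum over this hierarchy. Normality of the communicating
processes and complexity of channel types are both used as side conditions
in~\cite{LICS}. Our induction on the degree of messages adapts the value complexity
of~\cite{ACG}.

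Section~\ref{sec:calc} presents the calculi and Section~\ref{sec:loops} the loops.
Section~\ref{sec:model} reduces termination of terms to that of sessions.
Section~\ref{sec:sn} proves the two strong normalization theorems, and
Section~\ref{sec:sub} the subformula property.

\section{Disjunctive Axioms and Their Calculi}\label{sec:calc}

Formulas are built from countably many atoms, $\bot$ and $\top$ by
$\to,\wedge,\vee$. A formula is \textbf{prime} if it is not a conjunction, so
every formula is a conjunction of \textbf{prime factors}. An \textbf{axiom} is a scheme
\[
(X_1\to X_{\kappa(1)})\vee\dots\vee(X_m\to X_{\kappa(m)}),
\]
where $X_1,\dots,X_m$ are distinct variables, $X_0=\bot$, and
$\kappa:\{1,\dots,m\}\to\{0,\dots,m\}$ has no fixed point and is not constantly
$0$. Thus $m\ge2$. In~\cite{ACG} an antecedent that is not a consequent is
written $\top$; using a variable gives an equivalent axiom with more instances.
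We fix any set $\mathbf{Ax}$ of axioms.

\subsection{Terms}

Terms $t$ and eliminations $\xi$ are given by
\begin{align*}
t&::=x\mid k\mid\lambda x\,t\mid\tup{t,t}\mid\iota_i(t)\mid t\,\xi\mid a\,t
\mid t\p\dots\p t\mid\pp a{t\p\dots\p t},\\
\xi&::=t\mid\pi_i\mid[x.t,y.t]\mid\efq_P .
\end{align*}
Here $x$ is a variable, $a$ is a channel, and $P$ is an atom. There are countably many
variables, channels and constants $k$. The constants are $\mathrm{tt}:\top$ and the
open hypotheses of a proof. Channels do not count as variables.

The intuitionistic constructs are typed as in natural deduction. In $t\,\xi$ the
term $t$ is the \textbf{major premise}. If $a:A\to B$ and $t:A$, then $a\,t:B$,
and $t$ is a \textbf{message} on $a$. The last two forms are
\textbf{compositions}, called \textbf{contractions} and \textbf{sessions}
respectively. Their \textbf{components} have a common type, which is the type of
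the whole. A session $\pp a{u_1\p\dots\p u_m}$, also written $\pp a{\vec u}$,
carries an instance $X_i:=A_i$ of an axiom. It binds $a$, which has type
$A_i\to A_{\kappa(i)}$ in $u_i$, with $A_0=\bot$. We call $A_1,\dots,A_m$ its
\textbf{channel types}. Terms are taken up to renaming of bound variables and
channels.

A term is \textbf{simple} if it contains no composition. A \textbf{parallel form}
is built by compositions from simple terms, its \textbf{threads}. A
\textbf{frame} $F[\;]$ is a context of depth one whose root is not a composition;
it may bind a variable. Tuples are nested pairs, and the empty tuple is
$\mathrm{tt}$. We write $t^{s/\vec y}$ for the result of replacing each variable
of the list $\vec y$ in $t$ by the corresponding projection of $s$.

Every channel has a \textbf{status}, active or inactive, and a session has the
status of its channel. A \textbf{value} is an abstraction, an injection, a term
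$t[x.u,y.v]$ or $t\,\efq_P$, a term $a\,t\,\xi_1\dots\xi_n$ with $a$ active and $n\geq0$, or a pair
one of whose entries is a value.

\subsection{Reduction rules}

The \textbf{local rules} are the following.
\begin{itemize}
\item \emph{Intuitionistic reductions:}
$(\lambda x\,u)t\mapsto u[t/x]$,\quad $\tup{u_0,u_1}\pi_i\mapsto u_i$,\quad
$\iota_i(t)[x_0.u_0,x_1.u_1]\mapsto u_i[t/x_i]$.
\item \emph{Case permutation:} $t[x.u,y.v]\,\xi\mapsto t[x.u\xi,y.v\xi]$.
\item \emph{Absorption:}
$F[\pp a{u_1\p\dots\p u_m}]\mapsto\pp a{F[u_1]\p\dots\p F[u_m]}$, with $a$ not
free in $F$, and likewise for contractions.
\end{itemize}
The \textbf{session rules} rewrite a session $S=\pp a{u_1\p\dots\p u_m}$. Let
$S\{i:=w\}$ be $S$ with $u_i$ replaced by $w$. When $u_i$ is simple and contains
$a$, write $u_i=C_i[a\,t_i]$, displaying the rightmost occurrence of $a$. Thus $a$
does not occur in $t_i$.
\begin{itemize}
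\item \emph{Activation.} If $a$ is inactive and some message on $a$ is a value,
then $a$ becomes active.
\item \emph{Drop.} $S\mapsto u_{j_1}\p\dots\p u_{j_n}$, where $n\ge1$ and $j_1<\dots<j_n$, if $a$
does not occur in these components.
\item \emph{Permutation.} If $a$ is active, no component contains an active
session, and $u_i=\pp b{w_1\p\dots\p w_n}$, then
$S\mapsto\pp b{S\{i:=w_1\}\p\dots\p S\{i:=w_n\}}$. The same applies when $u_i$ is
a contraction. We say that $S$ \emph{passes} $u_i$.
\item \emph{Basic cross reduction.} If $a$ is active, $u_i$ and $u_j$ are simple
and contain $a$, $i\ne j$, and $t_j$ has no free variable and has the type of
$a\,t_i$, then $S\mapsto S\{i:=C_i[t_j]\}$.
\item \emph{Full cross reduction.} If $a$ is active and all components are simple
and contain $a$, then
\[
S\mapsto\pp b{S\{1:=C_1[r_1]\}\p\dots\p S\{m:=C_m[r_m]\}},\qquad
r_i=\begin{cases}t_j^{\,b\tup{\vec y_i}/\vec y_j}&\text{if }\kappa(i)=j\ne0,\\
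b\tup{\vec y_i}&\text{if }\kappa(i)=0.\end{cases}
\]
Here $\vec y_i$ lists the free variables of $t_i$. The channel $b$ is fresh and
inactive, and carries the same axiom, with $X_i$ instantiated by the type of
$\tup{\vec y_i}$.
\end{itemize}
The relation $\mapsto$ is the closure of these rules under all contexts. It
preserves types and creates no free variable. A term is \textbf{normal} if it
has no $\mapsto$-redex. We abbreviate ``strongly normalizing'' as SN.

\begin{remark}\label{rem:diff}
There are three differences from Figure~2 of~\cite{ACG}.
\begin{enumerate}
\item As printed there, permutation does not require $a$ to be active, so two
inactive sessions can pass each other forever. We exclude this trivial loop. The
strategy of~\cite{ACG} permutes only active sessions.
\item We include absorption out of case branches and, as in~\cite{CL}, absorption
and permutation for contractions. They are needed to reach parallel forms and to
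exhaust active sessions.
\item In~\cite{ACG}, $\vec y_i$ lists only the variables of $t_i$ that are bound in
$C_i$. The two versions have the same redexes. Reading the free variables of the
whole term as constants, they have the same contractum unless a message contains
a variable bound outside its session. In particular they agree on parallel forms.
\end{enumerate}
\end{remark}

\begin{definition}[Guarded Reduction]
A step is \textbf{guarded} if it respects the following conditions on the session
to which it is applied.
\begin{itemize}
\item[(G1)] For activation: the components are parallel forms containing no
active session.
\item[(G2)] For permutation: the components are normal.
\item[(G3)] For full cross reduction: the components are normal.
\end{itemize}
\end{definition}

The guards never block a computation.

\begin{lemma}[Progress!]\label{lem:progress}
A normal term is a parallel form and contains no active session. A term with no
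guarded redex is normal.
\end{lemma}
\begin{proof}
A term without absorption redexes is a parallel form. In a parallel form,
consider an active session containing no other. If a component is a composition,
permutation applies. Otherwise, drop applies if some component lacks the channel,
and full cross reduction applies if none does. This proves the first claim.
Finally, a redex of minimal size has normal proper subterms, so it satisfies all
the guards.
\end{proof}

We also use the familiar shape of a simple term without local redexes. It is an
abstraction, a pair, an injection, or
\begin{equation}\label{eq:shape}
\eta\,\xi_1\dots\xi_n\qquad(n\ge0),
\end{equation}
where $\eta$ is a variable, a constant or a channel application, and every
$\xi_i$ with $i<n$ is an argument or a projection.

\section{Case Study: Three Loops}\label{sec:loops}

Throughout this section $A=P\to P$ and $v=\lambda p^P p$, a value of type $A$.
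The first loop transmits no message. It only copies sessions that could have
been activated.

\begin{theorem}[Failure of Strong Normalization]\label{thm:loop}
For every axiom there is a closed term $T$, without active channels, such that
$T\mapsto^+T$.
\end{theorem}
\begin{proof}
Instantiate every $X_i$ by $A$, and choose $q\ne0$ in the range of $\kappa$. Write
$\br brs$ for the session on $b$ whose $q$th component is $r$ and whose other
components are all $s$. Put
\[
w_b=\tup{b\,v,v}\pi_1,\qquad W(s)=\br b{w_b}s,\qquad T=\br a{W(w_a)}{W(v)} .
\]
All these terms have type $A$. Activate $a$, which is applied to $v$, and let it
pass its $q$th component. We get
\[
\br b{\br a{w_b}{W(v)}}{\br a{w_a}{W(v)}} .
\]
Each $\br a{w_a}{W(v)}$ drops to $W(v)$. In $\br a{w_b}{W(v)}$, let $a$ pass one
component $W(v)=\br c{w_c}v$. This gives $\br c{S}{S'}$, where $S$ and $S'$ are
sessions on $a$, the term $w_c$ is a component of $S$, and $w_b$ is a component of
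$S'$. Dropping to these components yields $\br c{w_c}{w_b}=W(w_b)$. The whole term
is now $\br b{W(w_b)}{W(v)}$, which is $T$.
\end{proof}

This reduction uses only rules printed in~\cite{ACG}, and its channels occur only
in a component whose antecedent is not $\top$ there. It therefore answers the
question as posed. It is not the only source of non-termination.

\begin{proposition}[Each Guard Is Needed]\label{prop:sharp}
For the axiom $(X_1\to X_2)\vee(X_2\to X_1)$ and each of the three guards, some
closed term without active channels has an infinite reduction that respects the
other two guards.
\end{proposition}
\begin{proof}
\emph{Without} (G2). The loop of Theorem~\ref{thm:loop} respects (G1) and uses no
cross reduction.

\smallskip
\emph{Without} (G3). We activate a channel by evaluating a spare copy of a
thread, and then discard the copy. Let all channel types be $A\wedge A$. Put
$\mathbf y=\tup{y_0,y_1}$, $D[\;]=(\lambda y_0\lambda y_1[\;])\,v\,v$, and
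\[
R_a=\tup{a\,\mathbf y\,\pi_0,\ a\,\mathbf y\,\pi_1},\qquad M_a=D[R_a\pi_1],\qquad
N_{ab}=D[\tup{a\,\mathbf y\,\pi_0,\ R_b\pi_1}\pi_1].
\]
One projection gives $N_{ab}\mapsto M_b$. Start from
$U=\pp a{\pp c{M_a\p M_a}\p M_a}$. Two $\beta$-steps in the middle copy of $M_a$
produce $a\tup{v,v}$. Activate $a$, and drop the session on $c$ to its first
component. Then
\[
\pp a{M_a\p M_a}\mapsto\pp b{\pp a{N_{ab}\p M_a}\p\pp a{M_a\p N_{ab}}}
\]
by full cross reduction. The second session on $a$ reduces to $M_b$ by a
projection and a drop. In the first, another full cross reduction gives
\[
\pp c{\pp a{D[\tup{R_c\pi_0,R_b\pi_1}\pi_1]\p M_a}\p\pp a{N_{ab}\p N_{ac}}} .
\]
Two projections and two drops turn this into $\pp c{M_b\p M_b}$. The whole term is
again $U$. No permutation was used, and the activation respected (G1).

\smallskip
\emph{Without} (G1). Let all channel types be $A$, and put
\begin{gather*}
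I=\lambda y\,b\,y,\qquad L=\lambda y\,c\,(b\,y),\qquad W=\pp b{I\p\pp c{L\p L}},\\
K=(L\p W),\qquad V=\pp b{I\p\pp c{K\p K}} .
\end{gather*}
The terms $W$ and $K$ are normal. Absorption and a $\beta$-step give
$V\,v\mapsto^*\pp b{b\,v\p\pp c{K\p K}\,v}$. Activate $b$; this is the only
unguarded step. Now $b\,y$ is a value, so we can activate $c$. Passing the two
contractions turns $\pp c{K\p K}$ into
$\pp c{L\p K}\p(\pp c{W\p L}\p\pp c{W\p W})$. After two absorptions of $v$ we
find the subterm $\pp a{W\p W}\,v$, where we have renamed the active channel $c$
to $a$. Two guarded permutations and three drops give
\[
\pp a{W\p W}\mapsto^*\pp b{\pp a{I\p W}\p\pp c{\pp a{L\p W}\p\pp a{L\p W}}}
\mapsto^*V .
\]
So $V\,v$ reduces to a term containing $V\,v$.
\end{proof}

\section{General Case: From Sessions to Terms}\label{sec:model}

The interpretation below cannot decrease at every step, because of the loops just
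seen. We show that it never increases, and that it decreases at intuitionistic
steps at the root. This is enough to confine non-termination to sessions.

\subsection{An ordinal interpretation}

Let $\Omega$ be the set of countable ordinals and $\oplus$ their natural sum,
which is commutative, associative and strictly monotone. For each formula $A$
define a poset $D_A=\Omega\times E_A$, where
\begin{itemize}
\item $E_A$ is a singleton if $A$ is an atom, $\bot$ or $\top$;
\item $E_{A\to B}$ is the set of monotone maps $D_A\to D_B$;
\item $E_{A\wedge B}=E_{A\vee B}=D_A\times D_B$.
\end{itemize}
All orders are pointwise. Each $D_A$ has a least element $0$ and all countable
suprema; the binary one is written $\sqcup$. For $d=(\alpha,e)$ put
$|d|=\alpha$, $d'=e$ and $d+\beta=(\alpha\oplus\beta,e)$.

An \textbf{environment} $\rho$ maps each variable $x^A$ into $D_A$ and each channel
to a natural number. It takes no account of status. We define
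$\sem t\rho\in D_A$ for $t:A$, writing $|t|_\rho$ for $|\sem t\rho|$:
\begin{align*}
\sem x\rho&=\rho(x),\qquad\sem k\rho=0,\\
\sem{\lambda x\,u}\rho&=(|f(0)|,f),\quad\text{where }f(d)=\sem u\rho[x\mapsto d],\\
\sem{\tup{u,w}}\rho&=\bigl(\max(|u|_\rho,|w|_\rho),(\sem u\rho,\sem w\rho)\bigr),\\
\sem{\iota_0(u)}\rho&=\bigl(|u|_\rho,(\sem u\rho,0)\bigr),\qquad
\sem{\iota_1(u)}\rho=\bigl(|u|_\rho,(0,\sem u\rho)\bigr),\\
\sem{t\,\xi}\rho&=\xi^\rho\bigl((\sem t\rho)'\bigr)+(|t|_\rho\oplus1),\\
\sem{a\,t}\rho&=O^B_{\rho(a)}(|t|_\rho),\quad\text{where }a\,t:B,\\
\sem{u_1\p\dots\p u_n}\rho&=\sup_i\sem{u_i}\rho,\qquad
\sem{\pp a{\vec u}}\rho=\sup_{i,\;n\in\mathbb N}\sem{u_i}\rho[a\mapsto n].
\end{align*}
The eliminations act by
\begin{gather*}
w^\rho(f)=f(\sem w\rho)+|w|_\rho,\qquad\pi_i^\rho(d_0,d_1)=d_i,\qquad\efq_P^\rho(e)=0,\\
[x.u,y.w]^\rho(d_0,d_1)=\sem u\rho[x\mapsto d_0]\sqcup\sem w\rho[y\mapsto d_1].
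\end{gather*}
The maps $O^B_n:\Omega\to D_B$ bound what a channel can receive. They are defined
by
\[
O^B_0(\alpha)=0+\alpha,\qquad
O^B_{n+1}(\alpha)=O^B_n(\alpha)\sqcup\sup\{\sem s\rho_{n,\alpha}+1 : s\text{ simple of type }B\},
\]
where $\rho_{n,\alpha}$ maps every channel to $n$ and every variable $z^C$ to
$O^C_n(\alpha)$. The recursion is legitimate: there are countably many simple
terms, and their interpretation under $\rho_{n,\alpha}$ uses only the maps $O_n$.
By simultaneous induction, $O^B_n(\alpha)$ is monotone in $n$ and $\alpha$, and
$\sem t\rho$ is monotone in $\rho$. Also $|O^B_n(\alpha)|\ge\alpha$.

Three facts follow directly from the clauses.
\begin{itemize}
\item[(I1)] Every constructor is monotone in the interpretations of its
immediate subterms.
\item[(I2)] $\sem{t[s/x]}\rho=\sem t\rho[x\mapsto\sem s\rho]$.
\item[(I3)] If $s$ is an immediate subterm of $t$, and $\rho$ maps to $0$ any variable
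that $t$ binds in $s$, then $|s|_\rho\le|t|_\rho$. Hence $|\rho(y)|\le|t|_\rho$ for
every $\rho$ and every free variable $y$ of $t$.
\end{itemize}

\begin{definition}[Answer]
An \textbf{answer} to $t$ is a term $s[b\tup{\vec y}/z]$, where $s$ is simple and has
no free variable other than $z$, $b$ is a channel, and $\vec y$ is a list of free
variables of $t$. An \textbf{$a$-answer step} replaces a subterm $a\,t$ of a simple
term by an answer to $t$ of the same type that does not contain $a$.
\end{definition}

Both cross reductions modify threads by $a$-answer steps. This is where we use
that all the free variables of a message are forwarded.

\begin{lemma}[Bound the Answer!]\label{lem:answer}
Let $r$ be an answer to $t$, of the type of $a\,t$. If $\rho(a)>0$ and
$\rho(a)>\rho(c)$ for all channels $c$ of $r$, then
$\sem r\rho+1\le\sem{a\,t}\rho$.
\end{lemma}
\begin{proof}
Let $r=s[b\tup{\vec y}/z]$, $n=\rho(a)-1$ and $\alpha=|t|_\rho$. By (I3),
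$|\tup{\vec y}|_\rho\le\alpha$. So, if $z$ occurs in $s$, then
$\sem{b\tup{\vec y}}\rho\le O_n(\alpha)=\rho_{n,\alpha}(z)$. By (I2) and
monotonicity, $\sem r\rho+1\le\sem s\rho_{n,\alpha}+1\le O_{n+1}(\alpha)$.
\end{proof}

\begin{lemma}[Never Increase!]\label{lem:mono}
Let $t'$ be obtained from $t$ by any rule, in any context, ignoring the conditions
on status. Then $\sem{t'}\rho\le\sem t\rho$ for all $\rho$. For an intuitionistic
reduction at the root, $|t'|_\rho<|t|_\rho$.
\end{lemma}
\begin{proof}
By (I1) we need only consider steps at the root. For an intuitionistic reduction,
the clauses and (I2) give $\sem{t'}\rho+1\le\sem t\rho$.

For a case permutation from $r[x.u,y.w]\,\xi$, let $d_0,d_1$ be the values of the two
branches used in $\sem{r[x.u,y.w]}\rho$, and let $d=d_0\sqcup d_1$. Then
\[
\sem{t'}\rho=\sup_{i}\bigl(\xi^\rho(d_i')+(|d_i|\oplus1)\bigr)+(|r|_\rho\oplus1)
\le\xi^\rho(d')+(|d|\oplus1\oplus|r|_\rho\oplus1)=\sem t\rho .
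\]
For absorption of a session $S=\pp a{\vec u}$, we have
$\sem{u_i}\rho'\le\sem S\rho'$ for every $\rho'$. Hence
$\sem{F[u_i]}\rho[a\mapsto n]\le\sem{F[S]}\rho$ for all $i$ and $n$. Contractions
are treated in the same way.

Activation changes nothing. Drop takes a supremum over fewer elements, and
permutation only regroups a supremum.

For a cross reduction at $S=\pp a{\vec u}$, we must bound each component of each
resulting session on $a$, under any environment $\rho'$ that differs from $\rho$ only on $a$ and on the
new channel $b$. Unchanged components are bounded by $\sem S\rho$. A changed one is
$C_i[r]$, where $r$ is an answer to $t_i$ not containing $a$. Choose $N$ larger than
$\rho'(a)$ and than $\rho'(c)$ for all channels $c$ of $r$. The context $C_i$ binds no
channel, so Lemma~\ref{lem:answer} and monotonicity give
\[
\sem{C_i[r]}\rho'\le\sem{C_i[r]}\rho'[a\mapsto N]\le
\sem{C_i[a\,t_i]}\rho'[a\mapsto N]=\sem{u_i}\rho[a\mapsto N]\le\sem S\rho.\qedhere
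\]
\end{proof}

\subsection{A termination criterion}

A \textbf{system} is the closure under contexts of the local rules together with
any set of instances of the session rules that is closed under renaming. The
instances need not satisfy the conditions on status. Guarded reduction is a system.

\begin{theorem}[Sessions Suffice]\label{thm:criterion}
\leavevmode
\begin{enumerate}
\item If, in a system, every session with SN components is SN, then every term is SN.
\item For each channel $a$, local steps together with $a$-answer steps are
strongly normalizing on simple terms.
\end{enumerate}
\end{theorem}
\begin{proof}
We prove both parts at once. Write $\red$ for the relation in question; in part~2
only simple terms are considered. Let $\rho_0$ map all variables and channels to
$0$, except that $\rho_0(a)=1$ in part~2. Put $h(t)=|t|_{\rho_0}$. By (I3) and
Lemmas~\ref{lem:answer} and~\ref{lem:mono}, $h$ does not increase under $\red$ or on
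passing to a subterm. It strictly decreases at intuitionistic steps and answer steps at the root.

Suppose that some term is not SN, and let $\theta$ be the least value of $h$ on
such terms. A composition with SN components is SN, by hypothesis for sessions and
trivially for contractions. We show:
\begin{quote}
if $t$ is not a composition, $h(t)\le\theta$, and the immediate subterms of $t$ are
SN, then $t$ is SN.
\end{quote}
Structural induction then makes all terms with $h\le\theta$ SN, a contradiction.

On SN terms the union of $\red$ and the proper subterm relation is well founded.
We use lexicographic induction on the list of immediate subterms of $t$, which has
length at most three, with the major premise first. We check that each one-step
reduct $t'$ is SN.
\begin{itemize}
\item If the step is inside an immediate subterm, the induction hypothesis applies.
\item If it is an intuitionistic step or an answer step at the root, then $h(t')<\theta$.
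\item Let $t=r[x.u,y.w]\,\xi$ and $t'=r[x.u\xi,y.w\xi]$. The major premises of
$u\xi$, $w\xi$ and $t'$ are proper subterms of the major premise of $t$, and these
three terms have $h\le\theta$. The induction hypothesis applies first to $u\xi$ and
$w\xi$, and then to $t'$.
\item Let $t=F[S]$, and let $t'$ be a composition with components $F[u_i]$. Each
$F[u_i]$ has $h\le\theta$ and a smaller list than $t$, so it is SN. Hence $t'$ is SN.\qedhere
\end{itemize}
\end{proof}

To verify the hypothesis of part~1 we use the following order. Fix a system
$\red$ and a channel $a$. For SN terms, write $u\succ u'$ if $u\red u'$, if $u'$ is a
component of $u$, or if $u$ is simple and $u'$ arises from it by an $a$-answer step.
This relation is well founded. Indeed, a chain that never reaches a simple term is
finite because $u$ is SN, and a chain that reaches one is finite by part~2. For lists, write
$\vec u\succ\vec u'$ if one entry decreases and the others are unchanged.

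A session \textbf{fires} when it undergoes a permutation or a full cross reduction.
Inspection of the rules gives the next lemma.

\begin{lemma}[Unfold!]\label{lem:unfold}
Let $\pp a{\vec u}$ have SN components. A step other than the activation of $a$
leads to one of the following:
\begin{enumerate}
\item a session $\pp a{\vec u'}$ with $\vec u\succ\vec u'$, for an inner step or a
basic cross reduction;
\item an SN term, for a drop;
\item a composition whose components are as in case~1, when the session fires.
\end{enumerate}
In particular, every infinite reduction of $\pp a{\vec u}$ eventually activates or
fires the session at the root.
\end{lemma}

\section{The Strong Normalization Theorems}\label{sec:sn}

\subsection{Ranked reduction}

A \textbf{ranking} assigns to each session a natural number that depends only on
the status and the types of its channel. Contractions have rank $0$.

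\begin{definition}[Ranked Reduction]
Given a ranking, \textbf{ranked reduction} is the system obtained by omitting
activation, deleting the conditions on status from the other rules, and
requiring that
\begin{itemize}
\item a session passes only compositions of smaller rank;
\item a full cross reduction creates a channel of smaller rank than the one reduced.
\end{itemize}
\end{definition}

\begin{theorem}[Strong Normalization, Ranked]\label{thm:ranked}
For every ranking, every term is SN under ranked reduction.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:criterion} it suffices to show that $\pp a{\vec u}$ is SN when
its components are. We use induction on the rank, with a side induction on $\vec u$
along $\succ$, and consider the cases of Lemma~\ref{lem:unfold}. The side induction
settles case~1, and case~2 is immediate. In case~3 the components are SN by the side
induction. Their composition is a contraction or a session of smaller rank, so it is SN.
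\end{proof}

Two rankings will be used. One gives rank $1$ to active sessions and rank $0$ to
inactive ones. For it, every $\mapsto$-step other than activation is ranked. Thus
\begin{equation}\label{eq:act}
\text{every infinite $\mapsto$-reduction contains infinitely many activations.}
\end{equation}
The other ranking depends on types and is defined in Section~\ref{sec:sub}.

\subsection{Guarded reduction}

From now until the end of this section, SN refers to guarded reduction. The main task is to
show that parallel forms are SN. There are two dangers. A message can create a
redex that activates another session. Also, an active channel can activate other
sessions directly, because its applications are values. We handle the first by
induction on the degree of messages, and the second in the base case of that induction.

The \textbf{degree} of an atom, $\bot$ or $\top$ is $1$. Further,
$\deg(A\wedge B)=\max(\deg A,\deg B)$ and
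$\deg(A\to B)=\deg(A\vee B)=1+\max(\deg A,\deg B)$. The degree of a term is the
degree of its type.

\begin{definition}[Passive Terms]
Let $e\ge1$. A simple term $t$ is \textbf{$e$-passive} if one of the following clauses
applies. Its set of \textbf{$e$-heads} is given by the first that does.
\begin{enumerate}
\item $t$ has degree less than $e$, or is a variable or a constant. It has no heads.
\item $t=c\,r$ for a channel $c$. Its only head is $c$.
\item $t=\tup{r,s}$ with $r,s$ both $e$-passive. Its heads are those of $r$ and of $s$.
\item $t=r\,s$ or $t=r\,\pi_i$ with $r$ $e$-passive. Its heads are those of $r$.
\end{enumerate}
\end{definition}

The definition does not look inside messages, arguments, or terms of degree less
than $e$. This gives the following properties.
\begin{itemize}
\item[(P1)] An $e$-passive term is $(e+1)$-passive. An $e$-passive abstraction,
injection or case term has degree less than $e$.
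\item[(P2)] A local step preserves $e$-passivity and adds no head. By (P1), the
only step that the definition can see is the projection of a passive pair.
\item[(P3)] Replacing variables or channel applications by $e$-passive terms
preserves $e$-passivity. An inserted term can contribute its heads only if it replaces
a variable or an application of a head. An application of a channel that is not a
head can be replaced by any term.
\end{itemize}

We allow some sessions of a parallel form to be \textbf{marked}. Copies of marked
sessions are marked, and newly created sessions are not.

\begin{definition}[Tame Forms]
Let $d\ge1$. A parallel form is \textbf{$d$-tame} if
\begin{itemize}
\item[(T1)] every major premise is $(d+1)$-passive;
\item[(T2)] every message on a marked channel is $(d+1)$-passive;
\item[(T3)] every message on an unmarked bound channel is $d$-passive, and none of
its $d$-heads is marked.
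\end{itemize}
\end{definition}

Tameness does not depend on status, and it is inherited by components. Every
parallel form without marks is $d$-tame for all large $d$.

\begin{lemma}[Stay Tame!]\label{lem:tame}
Every $\mapsto$-reduct of a $d$-tame form is $d$-tame.
\end{lemma}
\begin{proof}
Call \emph{critical} the subterms constrained by (T1)--(T3). Consider first a local
step. Critical subterms that contain the redex are covered by (P2). If the step
substitutes a term for a variable, its major premise is an abstraction or an injection,
of degree at most $d$ by (T1) and (P1). So the substituted term has degree less than $d$. It is
$d$-passive without heads, and (P3) covers the critical subterms affected by the
substitution. A case permutation makes the two branches major premises. They have
the type of the old major premise, whose degree is at most $d$ by (P1). A projection
creates no critical subterm.

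Now consider a cross reduction on $a$. The new messages $\tup{\vec y_i}$, and the
terms $b\tup{\vec y_i}$ and their projections, are $d$-passive with no head except the
unmarked channel $b$. By (P3), the critical subterms of a transmitted message still
satisfy their conditions, and the delivered term satisfies the condition imposed on
messages on $a$. It remains to check the critical subterms that contain the replaced
application of $a$. If $a$ is unmarked, the delivered term satisfies (T3), which by
(P1) and (P3) is enough for all of them. If $a$ is marked, it is $(d+1)$-passive. This is
enough for (T1) and (T2), while $a$ is not a head of any message covered by (T3).

The remaining rules only change a status, or copy, move and erase threads.
\end{proof}

At degree $1$ no substitution is left to perform, but activations can still spread
along channels. The next lemma shows that they die out.

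\begin{lemma}[Fall Asleep!]\label{lem:base}
Every $1$-tame form without marks is SN.
\end{lemma}
\begin{proof}
Suppose there is an infinite guarded reduction. All its terms are $1$-tame.
Abstractions and injections have degree at least $2$, so no local step performs a
substitution.

Identify a session with its channel, and say that $w$ \emph{listens to} $c$ if $c$ is a
$1$-head of a message on $w$. A $1$-passive value has an active head. Conversely, a
normal $1$-passive term with an active head is a value. Hence a session can be activated
only if it listens to an active channel. Moreover, by Lemma~\ref{lem:progress}, no
session of a normal term is active or listens to an active channel.

By (P2) and (P3), up to copying, a step can make $w$ start listening to $c$ in only two ways:
\begin{itemize}
\item[(a)] the step creates $c$;
\item[(b)] the step is a cross reduction at a session $e$ that is $w$ or lies inside
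$w$, where $w$ listened to $e$ and $e$ listened to $c$.
\end{itemize}
Call \emph{old} the sessions of the first term and their copies, and \emph{new} all
others. A new session listens to nothing when it is created. By (a), (b) and induction
along the reduction, it only ever listens to new sessions and never becomes active.
Label each old session with the height of its original in the tree of compositions of
the first term. Give the free channels of the first term the label $\infty$.

We attach to each inactive old session $y$ a \emph{family} $F_y$ of old sessions,
consisting of $y$ and some sessions inside $y$, and maintain this invariant:
\begin{quote}
$(\dagger)$ Every channel to which a member of $F_y$ listens is a member of $F_y$, or is
new, or is free in $y$ and has a larger label than $y$.
\end{quote}
Initially $F_y$ contains all the sessions in $y$. When $y$ is copied, each copy gets
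its own copy of the family. Otherwise, all copies of members remain members.

Two events could break $(\dagger)$. First, a channel $c$ that is free in $y$ may pass
$y$. Then $c$ is active and $y$ is normal by (G2), so no member listens to $c$. Second,
a member $w$ may start listening to $c$ as in (b). Then $e$ is active and lies inside $y$.
By $(\dagger)$ for $w$, it is a member, and $(\dagger)$ for $e$ gives what is required of $c$.

By~\eqref{eq:act} there are infinitely many activations, and they all concern old
sessions. Let $H$ be the largest label activated infinitely often. Discard an initial
segment containing all activations with larger labels. Say that an inactive session $y$
of label $H$ is \emph{asleep} if no member of $F_y$ is active or listens to an active channel.

Such a session stays asleep, and so do its copies. Indeed, no member can be activated,
(b) cannot apply to a member, and by $(\dagger)$ the non-members to which members listen
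are never activated. In particular, $y$ is never activated.

In a parallel form, an inactive session is copied only by a permutation. By (G2) it then
lies in a normal term, so if its label is $H$ it is asleep. Therefore the number of inactive
sessions of label $H$ that are not asleep never increases. Each activation of label $H$
decreases it, a contradiction.
\end{proof}

The induction step must allow for the activation of enclosing sessions. A
\textbf{run} of a parallel form is a sequence of guarded steps and \textbf{external
activations}. An external activation makes a free inactive channel active, and is
permitted only when the term contains no active session. A parallel form is
\textbf{robust} if it has no infinite run. Since reduction creates no free channel, a run
contains only finitely many external activations. Thus Lemmas~\ref{lem:tame}
and~\ref{lem:base} show that all $1$-tame forms without marks are robust.

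\begin{lemma}[Descend!]\label{lem:step}
If all $d$-tame forms without marks are robust, then so are all $(d+1)$-tame forms without marks.
\end{lemma}
\begin{proof}
We first prove a claim.

\smallskip
\emph{Claim. A $d$-tame active session $\pp a{\vec u}$ that is marked, and contains no other
marked session, is SN.}

\smallskip
The components are $d$-tame and contain no marked session, so they are SN. We use
induction on $\vec u$ along $\succ$. By Lemma~\ref{lem:tame}, cases~1 and~2 of
Lemma~\ref{lem:unfold} are immediate. In case~3 we get a $d$-tame composition $T$
whose components are SN by the induction hypothesis. If $T$ is a contraction, it is SN.
Otherwise its root is an unmarked session. By Lemma~\ref{lem:unfold}, an infinite
reduction of $T$ must activate or fire this session. At that moment the guards and
Lemma~\ref{lem:progress} ensure that its components contain no active session, and
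hence no marked one. The term is then $d$-tame without marks, so it is SN. This proves
the claim.

\smallskip
Now argue by structural induction on a $(d+1)$-tame form without marks. Simple terms
are robust by Theorem~\ref{thm:criterion}(2), and a contraction of robust forms is
robust. Consider an infinite run of a session on $a$ with robust components.

As long as the root is neither dropped nor fired, the run induces a run on each
component, except that a simple component may also undergo $a$-answer steps. Here
the activation of $a$ counts as external, which (G1) permits. This stage is finite, by
robustness and Theorem~\ref{thm:criterion}(2). A drop would give a robust term. So the
run reaches a session $S=\pp a{\vec u}$ that fires. Then $a$ is active, the components
are normal, and $S$ is still $(d+1)$-tame.

Mark $S$. We check that it becomes $d$-tame.
\begin{itemize}
\item By~\eqref{eq:shape}, every major premise is a variable, a constant or a channel
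application, followed by arguments and projections. This gives (T1).
\item The messages on $a$ are $(d+1)$-passive, which is (T2).
\item Every other bound channel is inactive and cannot be activated, so its messages are
not values. By~\eqref{eq:shape}, they are built by pairing from terms
$\eta\,\xi_1\dots\xi_n$ having only arguments and projections, where $\eta$ is not an
application of an active channel. This gives (T3).
\end{itemize}
By the claim, $S$ is SN, so the run must continue with an external activation at some
point. The term then contains no active session, and hence no marked one. By
Lemma~\ref{lem:tame} it is $d$-tame, so it is robust, a contradiction.
\end{proof}

\begin{theorem}[Strong Normalization, Guarded]\label{thm:guarded}
Every guarded reduction of every term of $\lama$ is finite. Every maximal guarded
reduction ends in a normal parallel form.
\end{theorem}
\begin{proof}
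By Lemmas~\ref{lem:base} and~\ref{lem:step}, every parallel form is robust, and hence SN.
Take any session with SN components. By Lemma~\ref{lem:unfold}, an infinite reduction
of it would activate or fire its root. By the guards, the term would then be a parallel
form, which is impossible. Theorem~\ref{thm:criterion} now shows that all terms are SN.
The second statement follows from Lemma~\ref{lem:progress}.
\end{proof}

Equivalently, every infinite reduction breaks a guard infinitely often. By
Remark~\ref{rem:diff}, the theorem also holds for the original full cross reduction,
provided that no message contains a variable bound outside its session. This proviso is
automatic in parallel forms, which absorption always reaches. So we recover the
normalization theorem of~\cite{ACG}, although the particular strategy used there is not
guarded.

\section{The Subformula Property}\label{section-subformula}\label{sec:sub}

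Let $t$ be a term with no free variable or channel; its open hypotheses are
constants. Let $\Sigma$ consist of $\bot$, $\top$, and the subformulas of the type of $t$
and of the types of its constants. A reduct of $t$ is \textbf{analytic} if all its channel
types, and the types of all its subterms, are conjunctions of members of $\Sigma$.

Let $\rk(A)$ be the largest size of a prime factor of $A$ that is not in $\Sigma$, or $0$ if
there is none. The rank of a session is the largest rank of its channel types. This is a
variant of the communication complexity of~\cite{LICS}. We call the resulting system
\textbf{$\Sigma$-ranked reduction}. Its rules never refer to status, values or normality.

\begin{lemma}[Look Inside!]\label{lem:threads}
Let $t'$ be a reduct of $t$, in either system, that has no local redex and whose sessions
have rank at most $r$. Then the type of every subterm has rank at most $r$. The type of
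every bound variable is in $\Sigma$ or has size less than $r$.
\end{lemma}
\begin{proof}
The formulas of rank at most $r$ are closed under subformulas. The term $t'$ is a
parallel form, and its threads have the type of $t$. We descend through each thread,
maintaining that the current subterm and its free variables have types of rank at most $r$.

For an abstraction, a pair or an injection, the immediate subterms and the bound
variable have subformulas of the current type as their types. For a
term~\eqref{eq:shape}, the type of $\eta$ has rank at most $r$, and so does the type of its
message if it has one. The major premises, the arguments and the variables bound by a final
case have subformulas of the type of $\eta$ as their types. The branches of that case have the
current type. This proves the first statement.

The type of a bound variable is a proper subformula of an implication or disjunction
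that types some subterm. That formula is prime, so it is in $\Sigma$ or has size at most $r$.
\end{proof}

\begin{theorem}[Subformula Property]\label{thm:sub}
Every maximal $\Sigma$-ranked reduction of $t$, and every maximal guarded reduction of
$t$, ends in an analytic term.
\end{theorem}
\begin{proof}
The reduction is finite by Theorem~\ref{thm:ranked} or~\ref{thm:guarded}. Let $t'$ be
its last term and $r$ the largest rank of a session in $t'$, or $0$ if there is none. By
Lemma~\ref{lem:threads} it suffices to show that $r=0$. Suppose that $r>0$.

\emph{Ranked reduction.} Take a session of rank $r$ containing no other session of rank
$r$. Its components are simple, since otherwise it could pass one of them. They all contain
its channel, since otherwise a drop would apply. The free variables of its messages are
bound in the threads, so by Lemma~\ref{lem:threads} their types have rank less than $r$.
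Hence a full cross reduction would create a channel of smaller rank and is allowed, a
contradiction.

\emph{Guarded reduction.} Here $t'$ is normal, and we follow the argument
of~\cite{ACG}. Fix a prime factor $Q\notin\Sigma$, of size $r$, of some channel type. Call a
session a $Q$-session if $Q$ is a prime factor of one of its channel types.

Start at an outermost $Q$-session and enter a component $u_i$ such that $Q$ is a prime
factor of $A_i$. Repeat inside that component for as long as it contains $Q$-sessions.
Since no drop applies, the last component entered has a thread containing the channel of
the last session. In this thread, $Q$ is a prime factor of the message type of every
enclosing $Q$-session.

Let $c\,s$ be an innermost channel application in the thread such that $Q$ is a prime
factor of the type of $s$. No session is active or can be activated, so $s$ is not a value. It is
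therefore built by pairing from terms $\eta\,\xi_1\dots\xi_n$ having only arguments and
projections. Thus $Q$ is a subformula of the type of one such $\eta$. By
Lemma~\ref{lem:threads} and the definition of $\Sigma$, this $\eta$ is neither a variable nor a
constant, so $\eta=c'\,s'$. Then $Q$ is a subformula of a channel type of $c'$, and by the
maximality of $r$ it is a prime factor of that type. Hence $c'$ belongs to a $Q$-session, and $Q$
is a prime factor of the type of $s'$. This contradicts the choice of $c\,s$.
\end{proof}

Thus, for every set of the axioms considered, natural deduction has a strongly
normalizing system of conversions whose normal derivations are analytic.

\end{document}
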